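\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hJ}{\widehat J_N}
\newcommand{\fu}{f^{\uparrow}}
\newcommand{\fd}{f^{\downarrow}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}

\title{A Sharp Critical Radius for Nonparametric\\ Wasserstein Distributionally Robust Quantile Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider quantile regression that is robust over a type-$p$ Wasserstein ball and uses no hypothesis class: the minimization runs over all measurable functions of $d$ covariates. For every finite $p$, the problem is equivalent to a convex program with one constraint for each pair of observations. Our main result, for $d\ge3$, is an all-or-nothing transition at a critical radius $r_N$, a constant multiple of $N^{-1/d}$. This radius can be estimated by matching one part of the covariates to the rest, without using the responses. At any fixed multiple of $r_N$ below one, every optimal rule is inconsistent and the robust value underestimates the true risk. At any fixed multiple above one, the robust value bounds the true risk and every optimal rule attains the minimax rate $N^{-1/d}$ for Lipschitz conditional quantiles. For the quadratic cost we also determine the robust value to first order. It is the Bayes risk plus a gradient penalty, with the radius $\eps$ replaced by $\sqrt{\eps^2-r_N^2}$.
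\end{abstract}

\noindent\textbf{Keywords:} Nonparametric quantile regression, Distributionally robust optimization, Wasserstein radius, Phase transition, Random matching

\section{Introduction}

Quantile regression (QR) predicts a prescribed quantile of a response from covariates \citep{KB78}. Ordering stock from demand features and forecasting Value-at-Risk are both instances of it. Let $(X,Y)$ have law $F^*$ on $\R^d\times\R$ and fix $\alpha\in(0,1)$. A \emph{rule} is a Borel function $f:\R^d\to\R$, and its risk is
\[
R(f)=\E^{F^*}[\ell(Y-f(X))],\qquad \ell(u)=\max\{\alpha u,(\alpha-1)u\}.
\]
The smallest risk $R^*$ is attained by the conditional $\alpha$-quantile $f^*$. In practice one only has the empirical law $\widehat F_N$ of independent observations $(X_i,Y_i)$, $i\le N$. Minimizing the empirical risk over all rules just interpolates the data, so the rule is normally restricted or penalized.

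Distributionally robust optimization (DRO) instead replaces the empirical risk by a worst case \citep{EK18}. Fix a norm $\|\cdot\|$ on $\R^{d+1}$ and $p\in[1,\infty)$. Let $W_p(F,G)$ be the infimum of $(\E\|Z-Z'\|^p)^{1/p}$ over couplings of $Z\sim F$ and $Z'\sim G$. The distributionally robust quantile regression (DR-QR) problem with radius $\eps>0$ is
\begin{equation}\label{eq:main}
\hJ=\inf_f J_N(f),\qquad J_N(f)=\sup_{W_p(F,\widehat F_N)\le\eps}\E^F[\ell(Y-f(X))].
\end{equation}
\citet{ZMW26} solve this problem for affine rules $f(x)=\beta^\top x+s$. Up to a shift of the intercept, it is ordinary QR with the penalty $c_{\alpha,p}\,\eps\|(\beta,-1)\|_*$ for an explicit constant $c_{\alpha,p}$. They show that a radius of order $N^{-1/2}$, up to a logarithm, makes $\hJ$ an upper confidence bound for the out-of-sample risk. They name nonlinear models as a direction for further work.

A central message of that paper, and of Wasserstein DRO in general, is that ambiguity regularizes by itself. The strongest test of this message is to remove the hypothesis class altogether. We therefore take the infimum in \eqref{eq:main} over \emph{all} rules and ask three questions. Can the problem be solved? Does its solution learn $f^*$? Exactly how large must the radius be?

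The answers come from one mechanism. An unrestricted rule can fit two observations separately unless the adversary moves them to the same covariate value. To prevent overfitting, the adversary must pair observations above the true quantile with observations below it. The side on which an observation falls is a coin flip independent of its covariate. The necessary budget is therefore the cost of a random bipartite matching of the covariates. We prove that this budget is a sharp threshold. In particular, an arbitrarily small relative surplus already controls the out-of-sample risk of every optimal rule.

\paragraph{Relation with other work.}
The closest result is that of \citet{ZYG24}, who solve the feature-based newsvendor over all policies for $p=1$ by reducing it to Lipschitz regularization. For $p=1$, the order $N^{-1/d}$ is also familiar from the complexity of Lipschitz classes \citep{LB04}. What is new in that case is the sharp constant and the failure below it. \citet{YZCGH22} find optimal scalar rules for causal transport balls. Our description of optimal rules by lower and upper envelopes is in the spirit of \citet{ZYG24} and \citet{YZCGH22}. Pairing arguments also underlie the transport formulas for adversarial classification \citep{BCM19,PJ21}.

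On the statistical side, \citet{BSS23} prove asymptotic optimality over all rules for type-$\infty$ balls. \citet{Gao23} and \citet{LJWH25} give guarantees that depend on the complexity of a prescribed class. These are sufficient conditions, and to our knowledge no sharp threshold for consistency was known. Our critical radius is a nonparametric analogue of the profile function of \citet{BKM19}, which is the least transport that enforces a first-order condition. Its independence of the noise law comes from the pivotality of quantile scores, used for tuning by \citet{BC11}.

We also use the theory of random matching \citep{DY95,BB13,GT21} and the idea of stationary couplings \citep{HS13}. \citet{HW26} recently proved that several boundary conditions give the same limiting Euclidean transport cost, and \citet{Xu26} treats two-sample quadratic matching for general densities. We need a variant with unequal samples, general norms and truncated costs. We prove it in full, but regard it as a tool and not as a main contribution.

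\paragraph{Our Contributions.}
\begin{itemize}
\item[1.] For every finite $p$ and every norm, we reduce \eqref{eq:main} to a finite convex program and describe all optimal rules (Theorem~\ref{thm:reform}).
\item[2.] We identify a critical radius that can be estimated from the covariates alone. Consistency and the out-of-sample guarantee both switch on at this radius (Theorem~\ref{thm:phase}).
\item[3.] Just above the critical radius, DR-QR is minimax rate optimal for Lipschitz conditional quantiles, with no other tuning parameter (Proposition~\ref{prop:minimax}).
\item[4.] For the quadratic cost, we obtain the nonparametric counterpart of the regularization formula of \citet{ZMW26} (Theorem~\ref{thm:quad}).
\end{itemize}

\paragraph{Notation.}
We write $a=\alpha(1-\alpha)$, $1/p+1/q=1$ and $\Omega=[0,1]^d$. The space $\R^d$ carries the norm $|x|=\|(x,0)\|$, which is used for Wasserstein distances between laws of covariates. The law of $X$ is $\mu$, and its empirical version is $\mu_N$. An \emph{optimal rule} is a minimizer in \eqref{eq:main}. ``With high probability'' means with probability tending to one as $N\to\infty$.

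\section{Tractable reformulation}\label{sec:reform}

In this section the data, the dimension and the norm are arbitrary.

\subsection{Convex reformulation}

Let $\vartheta$ minimize $(1-\alpha)\vartheta^p+\alpha(1-\vartheta)^p$ over $[0,1]$, and let $\kappa^p$ be the minimum. The constant of \citet{ZMW26} is $c_{\alpha,p}=a/\kappa$. For $\lambda\ge0$ and $x\in\R^d$, define
\[
k(\lambda,x)=\sup_{t\in\R}\{t-\lambda\|(x,t)\|^p\},
\]
which is convex in $\lambda$ and concave in $x$.

\begin{theorem}\label{thm:reform}
The value $\hJ$ equals the optimal value, which is attained, of the convex program
\begin{equation}\label{eq:program}
\begin{aligned}
\min_{\lambda\ge0,\ s\in\R^N}\quad&\lambda\eps^p+\frac1N\sum_is_i\\
\mathrm{s.t.}\quad&(1-\alpha)s_i+\alpha s_j\ge a\big[Y_i-Y_j+k(\lambda\kappa^p/a,\,X_j-X_i)\big]\quad\text{for all }i,j.
\end{aligned}
\end{equation}
A rule $f$ is optimal if and only if $\underline f\le f\le\overline f$ for some minimizer $(\lambda,s)$, where
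\[
\underline f(x)=\max_i\Big\{Y_i-\frac{s_i}{\alpha}+k\Big(\frac\lambda\alpha,x-X_i\Big)\Big\},\qquad
\overline f(x)=\min_j\Big\{Y_j+\frac{s_j}{1-\alpha}-k\Big(\frac\lambda{1-\alpha},X_j-x\Big)\Big\}.
\]
Both $\underline f$ and $\overline f$ are continuous optimal rules.
\end{theorem}

For $p=2$ and the Euclidean norm, $\kappa^2=a$ and $k(\lambda,x)=1/(4\lambda)-\lambda|x|^2$. Then \eqref{eq:program} is a second-order cone program whose size does not depend on $d$.

\subsection{Worst-case distributions}

A \emph{pairing} is an array $(\pi_{ij},t_{ij})_{i,j\le N}$ with $\pi_{ij}\ge0$, $t_{ij}\in\R$ and
\[
(1-\alpha)\sum_j\pi_{ij}+\alpha\sum_j\pi_{ji}=\frac1N\quad\text{for all }i.
\]
Put $z_{ij}=(X_j-X_i,t_{ij})$. The pairing moves mass $(1-\alpha)\pi_{ij}$ of observation $i$ by $\vartheta z_{ij}$, and mass $\alpha\pi_{ij}$ of observation $j$ by $-(1-\vartheta)z_{ij}$. After the move, these two masses have the same covariate.

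\begin{proposition}\label{prop:dual}
We have
\begin{equation}\label{eq:dual}
\hJ=\sup\Big\{a\sum_{i,j}\pi_{ij}(Y_i-Y_j+t_{ij})\ :\ \kappa^p\sum_{i,j}\pi_{ij}\|z_{ij}\|^p\le\eps^p\Big\},
\end{equation}
where the supremum is over pairings. For $p>1$ it is attained, and a maximizing pairing produces a distribution that is worst-case for every optimal rule.
\end{proposition}

\section{Generalization bounds}\label{sec:gen}

From now on we make the following assumption.

\begin{assumption}\label{ass}
\begin{itemize}
\item[(i)] $d\ge3$, and $X$ takes values in $\Omega$ with a continuous positive density $\rho$.
\item[(ii)] $\E Y^2<\infty$. For almost every $x$, the law of $Y$ given $X=x$ has a unique $\alpha$-quantile $f^*(x)$ and no atom there. The function $f^*$ is Lipschitz.
\item[(iii)] $\|(x,t)\|\ge\|(x,0)\|$ for all $x$ and $t$.
\end{itemize}
\end{assumption}

Condition (iii) holds for all weighted $\ell_r$ norms. The noise may be heteroscedastic in an arbitrary way and need not have a density.

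\subsection{The critical radius}

Split the covariates into the first $\alpha N$ and the rest, sharing one point if $\alpha N$ is not an integer. That is, put $\theta_i=\min\{1,(\alpha N-i+1)_+\}$ and
\[
\mu_-=\frac1{\alpha N}\sum_i\theta_i\delta_{X_i},\qquad
\mu_+=\frac1{(1-\alpha)N}\sum_i(1-\theta_i)\delta_{X_i},\qquad
\widehat r_N=\kappa\,W_p(\mu_+,\mu_-).
\]

\begin{proposition}\label{prop:radius}
There is a constant $\gamma\in(0,\infty)$, depending only on $\alpha$, $p$ and the normed space $(\R^d,|\cdot|)$, such that $\widehat r_N/r_N\to1$ in probability, where
\[
r_N=\kappa\Big(\gamma\int_\Omega\rho^{1-p/d}\Big)^{1/p}N^{-1/d}.
\]
\end{proposition}

We call $r_N$ the \emph{critical radius}. The constant $\gamma$ is a matching cost for Poisson processes, defined in \eqref{eq:gamma}. Its value is never needed in practice, since $\widehat r_N$ is obtained by solving one transport problem.

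\subsection{The phase transition}

\begin{theorem}\label{thm:phase}
Fix $\delta\in(0,1)$ and a sequence $\bar\eps_N\to0$. There are constants $c,C>0$ such that, with high probability, the following hold simultaneously for all indicated radii and all optimal rules $\widehat f$.
\begin{itemize}
\item[(i)] If $(1+\delta)r_N\le\eps\le\bar\eps_N$, then $R(\widehat f)\le\hJ\le R^*+C\eps$.
\item[(ii)] If $0<\eps\le(1-\delta)r_N$, then $\hJ\le R^*-c$. If also $\eps\ge\delta r_N$, then $R(\widehat f)\ge R^*+c$.
\end{itemize}
\end{theorem}

Since the statements are simultaneous in $\eps$, they remain true with $\widehat r_N$ in place of $r_N$. Thus $\eps=1.01\,\widehat r_N$ gives a consistent estimator with an asymptotically valid risk bound. With $\eps=0.99\,\widehat r_N$, the estimator is inconsistent and the bound fails by a fixed amount.

The guarantee does not arise from covering the true distribution. If $F^*$ has a density, every distribution with $N$ atoms is at distance of order at least $N^{-1/(d+1)}$ from it, which is much larger than $r_N$.

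Let $\mathcal P$ be the class of laws satisfying Assumption~\ref{ass} with a given $\rho$, with $\E Y^2\le1$, and with $f^*$ of Lipschitz constant at most one.

\begin{proposition}\label{prop:minimax}
Fix $\delta>0$ and take $\eps=(1+\delta)\widehat r_N$. Then $R(\widehat f)-R^*=O_P(N^{-1/d})$, uniformly over $\mathcal P$ and over optimal rules. Conversely, there is $c>0$ such that, for all large $N$ and every estimator $\widetilde f$,
\[
\sup_{F^*\in\mathcal P}\P\big(R(\widetilde f)-R^*\ge cN^{-1/d}\big)\ge c.
\]
\end{proposition}

The class $\mathcal P$ places no bounds on the conditional density. Under such bounds faster rates are possible, and we do not claim that DR-QR attains them.

\section{Exact regularization for the quadratic cost}\label{sec:quad}

For the quadratic cost we can say exactly what the budget beyond $r_N$ buys.

\begin{theorem}\label{thm:quad}
Let $p=2$, let the norm be Euclidean, and let $f^*$ be the restriction to $\Omega$ of a $C^2$ function on $\R^d$. Suppose that $\eps/r_N\to\omega\in(1,\infty)$ in probability. Then
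\[
\hJ=R^*+c_{\alpha,2}\sqrt{\eps^2-r_N^2}\;\Big(\int\|(\nabla f^*,-1)\|^2\dd\mu\Big)^{1/2}+o_P(r_N),
\]
and $R(\widehat f)-R^*=o_P(r_N)$ uniformly over optimal rules.
\end{theorem}

For affine $f^*$, the second term is the penalty of \citet{ZMW26} with $\eps$ replaced by $\sqrt{\eps^2-r_N^2}$. For a fixed smooth rule, sensitivity analysis gives a gradient penalty that is linear in $\eps$ \citep{BDOW21}. Here the rule can adapt to the noise, and $r_N^2$ of the squared budget is spent on preventing that. Theorem~\ref{thm:quad} concerns a fixed distribution, so its last claim does not conflict with Proposition~\ref{prop:minimax}.

\section{Conclusion}

Wasserstein ambiguity alone is enough to learn conditional quantiles. The unrestricted problem is a finite convex program, and the radius at which it starts to generalize is a matching cost of the covariates. Our statistical results do not cover $d\le2$, $p=\infty$, vanishing covariate densities, or the window $\eps=(1+o(1))r_N$. For other convex losses, the critical radius should depend on the noise distribution, and determining it remains open.

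\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\renewcommand{\thelemma}{A\arabic{lemma}}

\section{Proofs of the Main Results}

\subsection{Proofs of Section \ref{sec:reform}}

\begin{proof}[Proof of Theorem~\ref{thm:reform}]
By strong duality for Wasserstein balls \citep{GK23}, every rule satisfies
\begin{equation}\label{eq:strong}
\begin{gathered}
J_N(f)=\min_{\lambda\ge0}\Big\{\lambda\eps^p+\frac1N\sum_i\Phi_\lambda(X_i,Y_i)\Big\},\\
\Phi_\lambda(x,y)=\sup_{v,t}\{\ell(y+t-f(x+v))-\lambda\|(v,t)\|^p\}.
\end{gathered}
\end{equation}
Treating the two branches of $\ell$ separately, we see that $\Phi_\lambda(X_i,Y_i)\le s_i$ for all $i$ if and only if $\underline f\le f\le\overline f$. By the triangle inequality,
\[
\min_{z'+z''=z}\Big\{\frac{\|z'\|^p}{\alpha}+\frac{\|z''\|^p}{1-\alpha}\Big\}=\frac{\kappa^p}{a}\|z\|^p,
\]
with the minimum at $z'=\vartheta z$. Hence
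\[
\sup_x\Big\{k\Big(\frac\lambda\alpha,x-X_i\Big)+k\Big(\frac\lambda{1-\alpha},X_j-x\Big)\Big\}=k\Big(\frac{\lambda\kappa^p}a,X_j-X_i\Big).
\]
So the constraints of \eqref{eq:program} say exactly that $\underline f\le\overline f$ everywhere. In that case the terms defining $\underline f$ and $\overline f$ are finite and concave or convex, so both functions are continuous. The program is feasible for large $\lambda$, its feasible set is closed, and the constraints with $i=j$ force $s_i\ge0$. Thus the minimum is attained, and all claims follow from \eqref{eq:strong}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
A feasible pairing produces a distribution in the ball. Since
\[
(1-\alpha)\ell(y-u)+\alpha\ell(y'-u)\ge a(y-y')\quad\text{for all }u,
\]
every rule has risk at least the objective of \eqref{eq:dual} under this distribution. This gives ``$\ge$''.

The supremum is finite, nondecreasing and concave in $\eps^p$, because two pairings can be mixed by averaging their $t_{ij}$ with the corresponding weights. If $\lambda\ge0$ is a supergradient at $\eps^p$, the supremum equals
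\[
\lambda\eps^p+\max_\pi\,a\sum_{i,j}\pi_{ij}\big[Y_i-Y_j+k(\lambda\kappa^p/a,X_j-X_i)\big],
\]
with only the marginal constraints on $\pi$. All coefficients are finite, since $\pi_{ij}=N^{-2}$ is admissible. Linear programming duality now gives a feasible point of \eqref{eq:program} with this value, which proves ``$\le$''.

For $p>1$, take a maximizing sequence along which $\pi$ converges. The budget keeps $t_{ij}$ bounded where the limiting weight is positive, and it forces $\pi_{ij}t_{ij}\to0$ elsewhere. So a maximizer exists. Under its distribution every rule has risk at least $\hJ$, which proves the last claim.
\end{proof}

\subsection{Proofs of Section \ref{sec:gen}}

Put $h=N^{-1/d}$, so that $N^{-1/2}=o(h)$. Positive constants $c,C$ do not depend on $N$ or $\eps$ and may change from line to line.

\subsubsection{Regularity and discrepancy estimates}

Let $\G$ be the set of Lipschitz functions $u$ on $\Omega$ with $|\int_\Omega u|\le1$ for which there is $G\ge0$ with $\|G\|_{L^q(\Omega)}\le1$ and
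\begin{equation}\label{eq:G}
|u(x')-u(x)|\le|x'-x|\big\{G(x)+(|x'-x|/h)^{p-1}\big\}\quad\text{for a.e.\ }x\text{ and all }x'.
\end{equation}
This set is convex and symmetric. By Poincar\'e's inequality it is bounded in $W^{1,q}(\Omega)$, uniformly in $N$. Suppose that $X\sim\mu$, that $X'$ takes values in $\Omega$, and that $Z=|X-X'|/h$. For every event $E$ and $u\in\G$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\E\big[|u(X')-u(X)|\one_E\big]\le Ch\big(\|Z\one_E\|_p+\|Z\one_E\|_p^p\big).
\end{equation}

For $H:\R^{d+1}\to\R\cup\{\infty\}$, identify $x\in\R^d$ with $(x,0)$ and write
\[
H_\lambda(x)=\inf_z\{H(z)+\lambda\|z-x\|^p\}.
\]
For fixed $b>1$ we have $\|z-x'\|^p\le\frac{1+b}2\|z-x\|^p+C|x-x'|^p$. Therefore
\begin{equation}\label{eq:env}
H(z)+b\lambda\|z-x\|^p\ge H_\lambda(x')+\tfrac{b-1}2\lambda\|z-x\|^p-C\lambda|x-x'|^p .
\end{equation}
The next lemma shows that slightly increasing the multiplier produces a regular function.

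\begin{lemma}\label{lem:env}
Fix $b>1$ and $C_0>0$. Let $\lambda>0$ and $u=H_{b\lambda}$. Let $X\sim\mu$, and let $X',X''$ take values in $\Omega$. Suppose that $H_\lambda(X')$ and $V$ are integrable, and that $u(x)\le V+C_0\lambda|x-X''|^p$ for all $x\in\Omega$. Then $u-\int_\Omega u\in C\lambda^{1/p}m^{1/q}\G$, where
\[
m=\big(\E[V-H_\lambda(X')]\big)_++\lambda\big(\E|X-X'|^p+\E|X-X''|^p+h^p\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:env}, $u$ is finite on $\Omega$, and
\[
\Gamma=V-H_\lambda(X')+C\lambda(|X-X'|^p+|X-X''|^p)
\]
is nonnegative for a suitable $C$. Also $\E\Gamma\le Cm$. If $z$ attains $u(x)$ up to $\eta$, then \eqref{eq:env} and the upper bound on $u$ give
\[
\lambda\|z-x\|^p\le C(\Gamma+\lambda|x-X|^p+\eta).
\]
Use $z$ as a competitor for $u(x')$ and let $\eta\to0$. This yields
\[
u(x')-u(x)\le C\lambda^{1/p}|x-x'|\big(\Gamma+\lambda|x-X|^p+\lambda|x-x'|^p\big)^{1/q}.
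\]
In particular $u$ is Lipschitz on $\Omega$. Take one of $x,x'$ equal to $X$ and condition on $X$. We obtain \eqref{eq:G}, up to the factor $C\lambda^{1/p}m^{1/q}$, with $G$ proportional to $(\E[\Gamma\mid X]/m)^{1/q}$.
\end{proof}

A \emph{partial coupling} of $\nu_+$ and $\nu_-$ is a measure whose two marginals are at most $\nu_+$ and $\nu_-$.

\begin{lemma}\label{lem:pot}
Let $\nu_\pm$ be probability measures on $\Omega$, and put $m=h+W_p(\nu_+,\mu)+W_p(\nu_-,\mu)$. There is $u\in Cm^{p-1}\G$ such that every partial coupling $\pi$ of $\nu_+$ and $\nu_-$ satisfies
\[
W_p^p(\nu_+,\nu_-)\le\int|x-y|^p\dd\pi+\int u\dd(\nu_+-\nu_-)-\int(u(x)-u(y))\dd\pi .
\]
\end{lemma}

\begin{proof}
By Kantorovich duality, there is a function $H$, continuous on $\Omega\times\{0\}$ and infinite elsewhere, such that $W_p^p(\nu_+,\nu_-)=\int H_1\dd\nu_+-\int H\dd\nu_-$. Put $u=H_2$, so that $H_1\le u\le H$ on $\Omega$. On the mass coupled by $\pi$, use $H_1(x)-H(y)\le|x-y|^p$. On the remaining mass, use $H_1\le u\le H$. This proves the inequality, which is unchanged when a constant is added to $u$. Finally, apply Lemma~\ref{lem:env} with $X'\sim\nu_+$, $X''\sim\nu_-$ and $V=H(X'')$.
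\end{proof}

For fixed $L\ge1$ and large $N$, let $P_L$ be the operator that averages over the dyadic cubes with side in $[Lh,2Lh)$. Couple $X'\sim\mu_N$ with $X$ optimally for $W_{2p}$. Apply \eqref{eq:holder} to $X'$ and to a uniform point of the cube containing $X'$. By Cauchy--Schwarz, every $u\in\G$ and every set $\mathcal I$ of indices satisfy
\begin{equation}\label{eq:fine}
\frac1N\sum_{i\in\mathcal I}|u-P_Lu|(X_i)\le Ch\Big(L+\frac{W_{2p}(\mu_N,\mu)}h\Big)^p\Big(\frac{\#\mathcal I}N\Big)^{1/(2p)}.
\end{equation}
In the same way, $\E[|u-P_Lu|(X)\one_E]\le ChL^p\,\P(E)^{1/(2p)}$.

\begin{lemma}\label{lem:disc}
Let $(X_i,\sigma_i)$ be independent pairs with $X_i\sim\mu$ and $|\sigma_i|\le C$. Put
\[
\zeta(u)=\frac1N\sum_i\big(\sigma_iu(X_i)-\E[\sigma_iu(X_i)]\big).
\]
\begin{itemize}
\item[(i)] $\E\sup_{u\in\G}|\zeta(P_Lu)|\le CL^{1-d/2}h$.
\item[(ii)] For every finite $r\ge1$, the distances $W_r(\mu_\pm,\mu)$ and $W_r(\mu_N,\mu)$ are $O_P(h)$.
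\item[(iii)] If $N^{-1}\sum_i\P(\sigma_i\ne0)\le\eta$, then
\[
\sup_{u\in\G}|\zeta(u)|\le O_P(1)\,h\big(L^{1-d/2}+L^p\eta^{1/(2p)}\big),
\]
where $O_P(1)$ is uniform in $L$ and $\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $M_j$ average over dyadic cubes of side $2^{-j}$, with $M_{-1}=0$. Poincar\'e's inequality gives $\|M_ju-M_{j-1}u\|_q\le C2^{-j}$. Let $\zeta_j$ equal $\zeta(\one_Q)/\vol Q$ on each such cube $Q$. For $2^{jd}\le N$, Rosenthal's inequality gives $\E\|\zeta_j\|_p\le C(2^{jd}/N)^{1/2}$. Since $\zeta(M_ju-M_{j-1}u)=\int(M_ju-M_{j-1}u)\zeta_j$, the expected supremum is at most
\[
CN^{-1/2}\sum_{2^{-j}\ge Lh}2^{j(d/2-1)}\le CL^{1-d/2}h .
\]

(ii) Lemma~\ref{lem:pot} and part (i) hold for every exponent, so we may use them with $r$ in place of $p$. Let $W$ be the $W_r$ distance between the histograms of $\mu_-$ and $\mu$ on the cubes of $P_1$. Each histogram is within $Ch$ of its measure. Lemma~\ref{lem:pot} with $\pi=0$, and part (i) with $\sigma_i=\theta_i/\alpha$, give $W^r\le(W+h)^{r-1}O_P(h)$. Hence $W=O_P(h)$. The other two measures are treated in the same way.

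(iii) Use (i) for $P_Lu$. For $u-P_Lu$, use \eqref{eq:fine}, its population version and (ii).
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:radius}}

Let $\xi_+$ and $\xi_-$ be independent Poisson processes on $\R^d$ with intensities $1-\alpha$ and $\alpha$. Give their points masses $1/(1-\alpha)$ and $1/\alpha$, respectively. Define
\begin{equation}\label{eq:gamma}
\gamma(M,K)=M^{-d}\,\E\min_\pi\Big\{\int|x-y|^p\dd\pi+K\big(\xi_+([0,M]^d)-|\pi|\big)\Big\},\qquad
\gamma=\sup_K\liminf_{M\to\infty}\gamma(M,K).
\end{equation}
Here $\pi$ ranges over partial couplings of the restrictions of $\xi_\pm$ to $[0,M]^d$, and $|\pi|$ is its mass. A positive fraction of the points of $\xi_+$ have no point of $\xi_-$ within distance one, so $\gamma>0$.

Put $T=\gamma\int\rho^{1-p/d}$ and $T_N=h^{-p}W_p^p(\mu_+,\mu_-)$. Let $T_N(K)$ be the optimal transport cost between $\mu_+$ and $\mu_-$ for the cost $\min\{|x-y|^p/h^p,K\}$. The following lemma contains Proposition~\ref{prop:radius}.

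\begin{lemma}\label{lem:match}
We have $\gamma<\infty$ and $T_N\to T$ in probability. For each $\eta>0$, there is $K$ such that $T_N(K)\ge T-\eta$ with high probability.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1/2)$. Partition $\Omega$ into congruent cubes $Q$ so small that $\rho_Q:=\min_Q\rho\ge(1-\eta)\max_Q\rho$, and put $n_Q=(1-\eta)\rho_Q$. Let $N_+$ and $N_-$ be independent Poisson variables with means $(1-\eta)(1-\alpha)N$ and $(1-\eta)\alpha N$. Select the first $N_+$ indices with $\theta_i=0$ and the first $N_-$ indices with $\theta_i=1$. Enough indices are available with high probability, and otherwise we use auxiliary independent points. \emph{Mark} a selected point $X_i\in Q$ with probability $\rho_Q/\rho(X_i)$.

The unmarked fraction is at most $2\eta+o_P(1)$. The marked points in $Q$ form two independent homogeneous Poisson processes, which we extend independently to $\R^d$. With the masses they have in $\mu_\pm$, they are copies $\xi_\pm^Q$ of $\xi_\pm/N$, dilated by $hn_Q^{-1/d}$.

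\emph{Step 1: lower bound.} Take a coupling optimal for $T_N(K)$. Keep the pairs of marked points that lie in a common cube and satisfy $|x-y|^p\le Kh^p$. Among pairs satisfying this inequality, the discarded mass is at most $C\eta+o_P(1)$. In each cube we are left with a competitor for a rescaled version of \eqref{eq:gamma}. Hence
\[
\liminf_N\E T_N(K)\ge\sum_Q\vol(Q)\,n_Q^{1-p/d}\liminf_M\gamma(M,Kn_Q^{p/d})-CK\eta .
\]
Changing one $X_i$ changes $T_N(K)$ by at most $CK/N$, so $T_N(K)-\E T_N(K)\to0$ in probability. Let $\eta\to0$ and then $K\to\infty$. Since $T_N(K)\le T_N=O_P(1)$ by Lemma~\ref{lem:disc}(ii), we obtain $\gamma<\infty$ and the stated lower bound.

\emph{Step 2: a stationary coupling.} Choose $M_n,K_n\to\infty$ with $\gamma(M_n,K_n)\le\gamma+1/n$. In each cube of a grid of side $M_n$, use a measurably chosen minimizer of \eqref{eq:gamma}. Average over all translates of the grid and over the reflection $x\mapsto-x$. This gives a partial coupling of $\xi_+$ and $\xi_-$ that is a function of $(\xi_+,\xi_-)$ and commutes with translations and reflection. Per unit volume, its expected cost is at most $\gamma+1/n$ and its expected unmatched mass tends to zero.

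The weights of these couplings are uniformly bounded functions of the configuration and of a pair of its points. Take a weak-$*$ limit $\Pi$ in $L^\infty$ of the product of the probability measure with counting measure on pairs. It is a partial coupling, and it commutes almost surely with integer translations and reflection. Testing on pairs with $|x-y|\le D$ and letting $D\to\infty$ shows that its cost per unit volume is at most $\gamma$. The same test shows that its mass per unit volume is at least $1-\gamma/D^p$ for every $D$. So $\Pi$ is a full coupling. Reflection symmetry gives
\begin{equation}\label{eq:flux}
\E\int_{x\in[0,1)^d,\ |x-y|\le D}(x-y)\dd\Pi=0\quad\text{for all }D.
\end{equation}
Since $\Pi$ is a function of the Poisson processes, the ergodic theorem applies to it.

\emph{Step 3: upper bound.} Let $\Pi_Q$ be the rescaled version of $\Pi$ that couples $\xi_\pm^Q$. Choose a smooth function $\chi_Q$ with values in $[0,1]$, supported in the interior of $Q$ and equal to one on a fraction $1-\eta$ of its volume. With high probability,
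\[
\pi=\sum_Q\min\{\chi_Q(x),\chi_Q(y)\}\,\Pi_Q
\]
is a partial coupling of $\mu_\pm$. By the ergodic theorem,
\[
h^{-p}\int|x-y|^p\dd\pi\le\gamma\sum_Q\vol(Q)n_Q^{1-p/d}+o_P(1).
\]
By Lemmas~\ref{lem:pot} and \ref{lem:disc}(ii), it remains to show that
\[
\int u\dd(\mu_+-\mu_-)-\int(u(x)-u(y))\dd\pi=S_0(u)+\sum_QS_Q(u)
\]
is an arbitrarily small multiple of $h$, uniformly in $u\in\G$, when $\eta$ is small. Here
\begin{align*}
S_0(u)&=\frac1N\sum_i\frac{\alpha-\theta_i}a\Big(1-\one_{\{i\text{ marked}\}}\sum_Q\chi_Q(X_i)\Big)u(X_i),\\
S_Q(u)&=\int\big[u(x)(\chi_Q(x)-\chi_Q(y))_+-u(y)(\chi_Q(y)-\chi_Q(x))_+\big]\dd\Pi_Q .
\end{align*}

Given $N_\pm$, the summands of $S_0(u)$ are independent, and the expected fraction of nonzero weights is at most $C\eta+o_P(1)$. The conditional mean of $S_0(u)$ is
\[
\Big(\frac{N_-}{\alpha N}-\frac{N_+}{(1-\alpha)N}\Big)\sum_Q\int\chi_Q\rho_Qu=O_P(N^{-1/2}).
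\]
Lemma~\ref{lem:disc}(iii), with $L$ large and then $\eta$ small, gives the required bound for $S_0$.

We finally show that $\sup_\G|S_Q|=o_P(h)$ for fixed $\eta$. By \eqref{eq:G} and Lemma~\ref{lem:disc}(ii), we have $\sup_\G\|u\|_{L^q(\mu_N)}=O_P(1)$. By H\"older's inequality, the pairs with $|x-y|>Dh$ contribute to $|S_Q|/h$ at most
\[
O_P(1)\Big(\int_{x\in Q\text{ or }y\in Q}\frac{|x-y|^p}{h^p}\one_{\{|x-y|>Dh\}}\dd\Pi_Q\Big)^{1/p}.
\]
The expectation of this integral tends to zero as $D\to\infty$, uniformly in $N$. For fixed $D$ and large $N$, every other contributing pair has both ends in $Q$. By Taylor's formula and \eqref{eq:holder}, these pairs contribute $\Lambda(u)+O_P(h)$ to $S_Q(u)/h$, where
\[
\Lambda(u)=\int_{|x-y|\le Dh}u(x)\,\nabla\chi_Q(x)\cdot\frac{x-y}h\dd\Pi_Q .
\]
For each fixed smooth $v$, \eqref{eq:flux} and the ergodic theorem give $\Lambda(v)\to0$ in probability. Moreover, \eqref{eq:holder} gives
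\[
|\Lambda(u)-\Lambda(v)|\le C\int|u-v|\dd\mu_N\le C\int|u-v|\dd\mu+O_P(h).
\]
By Rellich's theorem, $\G$ has finite $L^1$ nets of any precision that consist of smooth functions and do not depend on $N$. Hence $\sup_\G|\Lambda|=o_P(1)$, which completes the proof.
\end{proof}

We use two consequences of Lemma~\ref{lem:match}. First, a coupling $\pi$ optimal for $W_p(\mu_+,\mu_-)$ satisfies
\begin{equation}\label{eq:ui}
\int\big(|x-y|^p/h^p-K\big)_+\dd\pi\le T_N-T_N(K),
\end{equation}
so its normalized cost is asymptotically uniformly integrable. Second, every coupling $\pi$ of probability measures $\nu_\pm$ satisfies
\begin{equation}\label{eq:tv}
h^{-p}\int|x-y|^p\dd\pi\ge T_N(K)-CK\big(\|\nu_+-\mu_+\|_{\rm TV}+\|\nu_--\mu_-\|_{\rm TV}\big).
\end{equation}
To see this, restrict $\pi$ to a partial coupling of $\mu_\pm$ and complete it at truncated cost at most $K$ per unit mass.

\subsubsection{Proof of Theorem \ref{thm:phase}}

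After enlarging the probability space, we may write $Y_i$ as the conditional $U_i$-quantile of $Y$ given $X_i$, where the $U_i$ are uniform and independent of the covariates. Relabel the sample so that $U_1<\dots<U_N$. Problem \eqref{eq:main} is unchanged, and the covariates are still i.i.d.\ and independent of the $U_i$. From now on, $\mu_\pm$ refer to this labeling. Put $\widetilde r=\kappa W_p(\mu_+,\mu_-)$, so that $\widetilde r/r_N\to1$ in probability.

Write $e_i=Y_i-f^*(X_i)$, let $R_N$ be the empirical risk, and put $A_N=N^{-1}\sum_i(\alpha-\theta_i)Y_i$. Almost surely $\one_{\{e_i<0\}}=\one_{\{U_i\le\alpha\}}$. We claim that
\begin{equation}\label{eq:basic}
\frac1N\sum_i|\theta_i-\one_{\{e_i<0\}}|,\qquad R_N(f^*)-R^*,\qquad A_N-R^*\qquad\text{are all }O_P(N^{-1/2}).
\end{equation}
The first two bounds follow from Chebyshev's inequality. For the third, $R^*=\E[(\alpha-\one_{\{U\le\alpha\}})Y]$, so it suffices to bound the effect of replacing $\theta_i$ by $\one_{\{U_i\le\alpha\}}$. This affects $O_P(\sqrt N)$ indices, which depend only on the $U_i$. With high probability, they all satisfy $\alpha/2\le U_i\le(1+\alpha)/2$. For such indices, Markov's inequality gives $|Y_i|\le C\,\E[|Y|\mid X=X_i]$. Conditioning on the $U_i$ proves the claim.

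For a pairing, put $\tau_i=\alpha N\sum_j\pi_{ji}\in[0,1]$. Its objective in \eqref{eq:dual} equals
\begin{equation}\label{eq:value}
R_N(f^*)-\frac1N\sum_i|e_i|\,\big|\tau_i-\one_{\{e_i<0\}}\big|+a\sum_{i,j}\pi_{ij}\big(f^*(X_i)-f^*(X_j)+t_{ij}\big).
\end{equation}
The last term is at most $C\eps$ in absolute value. Hence, with high probability, $\hJ\le R^*+C\eps$ for all $\eps\ge r_N$. Since the residual has no atom at zero, \eqref{eq:basic} also gives the following fact.
\begin{itemize}
\item[$(*)$] For each $c_1>0$ there is $c_2>0$ such that, with high probability, $N^{-1}\sum_i|\tau_i-\theta_i|\ge c_1$ forces the subtracted term in \eqref{eq:value} to be at least $c_2$.
\end{itemize}

\begin{proof}[Proof of part (ii)]
By Assumption~\ref{ass}(iii), every feasible pairing satisfies $\sum\pi_{ij}|X_i-X_j|^p\le(1-\delta)^pTh^p$. Its two covariate marginals are $\mu_\pm$ with $\theta_i$ replaced by $\tau_i$. By \eqref{eq:tv} and Lemma~\ref{lem:match}, $N^{-1}\sum_i|\tau_i-\theta_i|\ge c_1$ for a constant $c_1>0$. Now $(*)$, \eqref{eq:value} and Proposition~\ref{prop:dual} give $\hJ\le R^*-c$.

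Suppose also that $\eps\ge\delta r_N$, and let $f$ be optimal with associated $(\lambda,s)$. Then $\lambda\le\hJ/\eps^p\le Ch^{-p}$ and $N^{-1}\sum_i(\ell(e_i)-s_i)\ge c/2$. We have $s_i\ge0$, and $N^{-1}\sum_ie_i^2$ is bounded with high probability. By Cauchy--Schwarz, a fixed positive fraction of the indices satisfy $\ell(e_i)-s_i\ge c/4$.

Partition $\Omega$ into cubes with side a sufficiently small constant multiple of $h$. For such an index $i$ and every $x$ in the cube containing $X_i$,
\[
\ell(Y_i-f(x))\le s_i+\lambda|x-X_i|^p\le\ell(e_i)-c/8 .
\]
Thus $|f-f^*|\ge c/16$ on this cube when $N$ is large. The sum of the squared sample counts of the cubes has mean and variance $O(N)$, so it is at most $CN$ with high probability. By Cauchy--Schwarz, the indices above occupy at least $c'N$ distinct cubes. So $|f-f^*|\ge c/16$ on a set whose $\mu$-measure is bounded below. Since the conditional quantile is unique, $R(f)-R^*$ is bounded below as well.
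\end{proof}

\begin{proof}[Proof of part (i)]
Let $f$ be optimal, and let $\lambda>0$ attain the minimum in \eqref{eq:strong}. Define
\[
\fd_\lambda(x)=\inf_{v,t}\Big\{f(x+v)-t+\frac\lambda\alpha\|(v,t)\|^p\Big\},\qquad
\fu_\lambda(x)=\sup_{v,t}\Big\{f(x+v)-t-\frac\lambda{1-\alpha}\|(v,t)\|^p\Big\}.
\]
Put $g_\lambda=\alpha\fd_\lambda+(1-\alpha)\fu_\lambda$ and $w_\lambda=\fu_\lambda-\fd_\lambda$. Then $\fd_\lambda\le f\le\fu_\lambda$. Wherever these functions are finite, in particular at the data points,
\begin{equation}\label{eq:phi}
\ell(y-f(x))\le\Phi_\lambda(x,y)=\ell(y-g_\lambda(x))+aw_\lambda(x).
\end{equation}
Using the displacements $\vartheta z$ and $-(1-\vartheta)z$ with $z=(x'-x,t)$, we obtain
\begin{equation}\label{eq:pair}
a\big(\fu_\lambda(x')-\fd_\lambda(x)\big)\ge at-\lambda\kappa^p\|(x'-x,t)\|^p\quad\text{for all }x,x',t.
\end{equation}
As in the identity of \citet{Knight98}, we split off a nonnegative, $1$-Lipschitz remainder:
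\[
\Psi_i(y)=\ell(Y_i-y)-(\alpha-\theta_i)(Y_i-y)=(1-\theta_i)(y-Y_i)_++\theta_i(Y_i-y)_+ .
\]
Put $\Delta_\lambda=\int\fu_\lambda\dd\mu_--\int\fd_\lambda\dd\mu_+$. Since $\Phi_\lambda$ decreases in $\lambda$, \eqref{eq:phi} gives, for every $\lambda'\ge\lambda$,
\begin{equation}\label{eq:decomp}
\hJ\ge\lambda\eps^p+A_N+a\Delta_{\lambda'}+\frac1N\sum_i\Psi_i(g_{\lambda'}(X_i)).
\end{equation}
Fix $b>1$. Below, $\fu,\fd,g,w$ without a subscript refer to the multiplier $b\lambda$. We work on an event of probability close to one, on which the $O_P$ bounds in \eqref{eq:basic} and Lemma~\ref{lem:disc}(ii) hold with fixed constants, $N^{-1}\sum_i|Y_i|\le C$, and $\widetilde r\le(1+\delta/2)r_N$.

\emph{Step 1: regularity.} Integrating \eqref{eq:pair} with $t=0$ along an optimal coupling gives $a\Delta_{\lambda'}\ge-\lambda'\widetilde r^{\,p}$. We also have $\hJ-A_N\le C\eps$ and $\eps^p-\widetilde r^{\,p}\ge c\eps^p$. Using \eqref{eq:decomp} with $\lambda'=\lambda$ and then with $\lambda'=b\lambda$, we obtain
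\begin{equation}\label{eq:apriori}
\lambda\le C\eps^{1-p},\qquad\Delta_\lambda\le C\eps,\qquad\frac1N\sum_i\Psi_i(g(X_i))\le C\eps .
\end{equation}
Apply Lemma~\ref{lem:env} to $H(x,y)=f(x)-y$ with multiplier $\lambda/\alpha$. Take $X'\sim\mu_+$ and $X''\sim\mu_-$, each optimally coupled with $X$, and $V=\fu_\lambda(X'')$. The hypothesis holds because
\[
\fd(x)\le f(x)\le V+\frac\lambda{1-\alpha}|x-X''|^p .
\]
Here $m\le C\eps$, so $\lambda^{1/p}m^{1/q}\le C$. Thus $\fd$ belongs to $C\G$ up to an additive constant. By symmetry, so does $\fu$. Applying \eqref{eq:env} to both envelopes gives
\begin{equation}\label{eq:w}
\int w\dd\mu\le\Delta_\lambda+C\lambda h^p\le C\eps .
\end{equation}
The last bound in \eqref{eq:apriori} shows that $\int(g)_+\dd\mu_+$ and $\int(-g)_+\dd\mu_-$ are bounded. By \eqref{eq:holder}, $\int|g|\dd\mu$ is bounded too. Hence $\fu,\fd,g\in A\G$ for a constant $A$.

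\emph{Step 2: rate of convergence.} Define
\[
\mathcal E_L=\sup_{u\in A\G}\Big\{|R_N(P_Lu)-R(P_Lu)|+\Big|\frac1N\sum_i(\alpha-\theta_i)P_Lu(X_i)\Big|\Big\}.
\]
For the first term, use symmetrization, the contraction inequality \citep[Theorem 4.12]{LT91}, and Lemma~\ref{lem:disc}(i) with random signs. For the second, use Lemma~\ref{lem:disc}(i) and $\sum_i(\alpha-\theta_i)=0$. This gives $\E\mathcal E_L\le C(L^{1-d/2}h+N^{-1/2})$, with $C$ independent of $L$. By the definition of $\Psi_i$,
\begin{equation}\label{eq:ulln}
R(P_Lg)\le A_N+\frac1N\sum_i\Psi_i(P_Lg(X_i))+\mathcal E_L .
\end{equation}
Take $L=1$ and combine this with \eqref{eq:phi}, \eqref{eq:apriori}, \eqref{eq:w} and \eqref{eq:fine}. We obtain
\begin{equation}\label{eq:rate}
R(f)-R^*\le C\eps+\mathcal E_1 .
\end{equation}

\emph{Step 3: removing the error of order $\eps$.} We first reduce to a deterministic argument. Suppose that the desired inequality fails with probability at least $\eta_0$ along a subsequence. Fix the constants above, and hence $A$, so that the excluded event has probability below $\eta_0/4$. For any prescribed $\eta>0$, we can then fix $L$ so that $\mathcal E_L\le\eta h$ and $\mathcal E_1\le Ch$ outside a further event of probability $\eta_0/4$. We use only countably many convergences in probability. By a diagonal choice, there is a sequence of failing samples, with radii and optimal rules, along which all these bounds and convergences hold. We argue along this sequence.

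We claim that there are sets $B\subset\Omega$ with $\mu(B)\to0$ such that
\begin{equation}\label{eq:key}
\hJ\ge R(f)+\lambda\eps^p+a\Big(\Delta_{b\lambda}-\int_Bw\dd\mu\Big)-\mathcal E_L-o(\eps).
\end{equation}
By \eqref{eq:rate} and uniqueness of the quantile, $f\to f^*$ in $\mu$-measure. By \eqref{eq:w} and \eqref{eq:holder}, so do $g$ and $P_Lg$. Coupling $\mu_N$ with $\mu$ shows that $P_Lg-f^*\to0$ in $\mu_N$-measure as well.

Now $\Psi_i(P_Lg(X_i))=0$ unless $\theta_i\ne\one_{\{e_i<0\}}$ or $|e_i|\le|P_Lg-f^*|(X_i)$. Since the residual has no atom at zero, only $o(N)$ indices are exceptional. By \eqref{eq:fine},
\[
\frac1N\sum_i\Psi_i(P_Lg(X_i))\le\frac1N\sum_i\Psi_i(g(X_i))+o(h).
\]
Together with \eqref{eq:decomp} and \eqref{eq:ulln}, this gives
\begin{equation}\label{eq:half}
\hJ\ge R(P_Lg)+\lambda\eps^p+a\Delta_{b\lambda}-\mathcal E_L-o(h).
\end{equation}

It remains to compare $R(P_Lg)$ with $R(f)$. The conditional risk $y\mapsto\E[\ell(Y-y)\mid X=x]$ is Lipschitz on $[f^*(x)-t,f^*(x)+t]$ with constant $\P(|Y-f^*(x)|\le t\mid X=x)$. For almost every $x$, this constant tends to zero with $t$. So there are sets $B$ with $\mu(B)\to0$, outside which the conditional risks of $f$ and $P_Lg$ differ by at most $o(1)(w+|g-P_Lg|)$. On $B$, \eqref{eq:phi} bounds the conditional risk of $f$ by that of $P_Lg$ plus $aw+|g-P_Lg|$. Integrating, and using \eqref{eq:w} and the population version of \eqref{eq:fine}, we get
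\[
R(f)\le R(P_Lg)+a\int_Bw\dd\mu+o(\eps).
\]
With \eqref{eq:half}, this proves \eqref{eq:key}.

\emph{Step 4: spending the surplus.} Choose $b>1$ and $c_0>0$, depending only on $\delta$ and the fixed parameters, so that $t=c_0\eps$ satisfies
\[
b\big(\widetilde r+\kappa\|(0,t)\|\big)^p\le\eps^p .
\]
Let $(X^+,X^-)$ be an optimal coupling of $\mu_+$ and $\mu_-$. Couple $X\sim\mu$ with $X^+$ optimally for $W_{2p}$. By \eqref{eq:ui}, the variables $|X^\pm-X|^p/h^p$ are uniformly integrable along our sequence. We have
\[
\Delta_{b\lambda}-\int_Bw\dd\mu=\E\big[\fu(X^-)-\fd(X^+)-w(X)\one_{\{X\in B\}}\big].
\]
On $\{X\in B\}$, the integrand equals $[\fu(X^-)-\fu(X)]+[\fd(X)-\fd(X^+)]$. This part contributes $o(h)$ by \eqref{eq:holder}. On the complement, use \eqref{eq:pair} with multiplier $b\lambda$, followed by Minkowski's inequality. We obtain
\[
a\Big(\Delta_{b\lambda}-\int_Bw\dd\mu\Big)\ge at\,\mu(B^c)-\lambda\eps^p-o(h).
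\]
Thus \eqref{eq:key} gives $\hJ\ge R(f)+ac_0\eps-\eta h-o(\eps)$. Since $\eps\ge r_N$, the right side eventually exceeds $R(f)$ if $\eta$ was chosen small enough. This contradicts the choice of failing samples.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:minimax}}

The proof of \eqref{eq:rate} uses $F^*$ only through $\rho$, $\E Y^2$ and the Lipschitz constant of $f^*$. The laws of $\widehat r_N$ and $\widetilde r$ depend only on $\rho$. This gives the uniform upper bound.

For the lower bound we use a standard random-sign construction. Partition $\Omega$ into $\lceil N^{1/d}\rceil^d$ congruent cubes, and let $\psi(x)$ be the distance from $x$ to the boundary of its cube. Let $f^*=\pm\psi$, with independent fair signs on the cubes, and let $Y=f^*(X)+h^2(U-\alpha)$. These laws belong to $\mathcal P$ for large $N$.

Each cube contains no observation with probability at least $c$, and in that case the data carry no information about its sign. Hence $Z=\int\min\{|\widetilde f-f^*|,\psi\}\dd\mu$ satisfies $\E Z\ge ch$. Also $Z\le Ch$, so $\P(Z\ge ch/2)$ is bounded below. Since $R(\widetilde f)-R^*\ge\min\{\alpha,1-\alpha\}Z-2h^2$, some choice of signs gives the claim.\qed

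\subsection{Proofs of Section \ref{sec:quad}}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
We keep the notation above. Here $\kappa^2=a$ and $c_{\alpha,2}=\sqrt a$. Put $v=\nabla f^*$ and $S^2=1+\int|v|^2\dd\mu$. For fixed $b\in[1,\omega)$, define the deterministic length $s$, of order $h$, by
\[
as^2S^2=(\omega^2/b^2-1)\,r_N^2 .
\]
The law of $X-sv(X)$ tends to $\mu$ in total variation. For indices with $\theta_i=0$, we can therefore couple $X_i$ with $X_i'\sim\mu$, independently over $i$, so that $E_i=\{X_i'\ne X_i-sv(X_i)\}$ has probability $o(1)$. For the other indices put $X_i'=X_i$. Then $(X_i')$ is again an i.i.d.\ sample from $\mu$. Its two parts are a new measure $\mu_+'$ and the same $\mu_-$, and Lemmas~\ref{lem:disc} and \ref{lem:match} apply to it.

\emph{Upper bound.} Take $b=1$ and an optimal pairing. Theorem~\ref{thm:phase}(i) gives $\hJ\ge R^*$ with high probability. So \eqref{eq:value} and $(*)$ give $N^{-1}\sum_i|\tau_i-\theta_i|\to0$. Under $\pi$, the laws of $X_i-sv(X_i)$ and $X_j$ are thus within $o_P(1)$ of $\mu_+'$ and $\mu_-$ in total variation. By \eqref{eq:tv},
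\[
\sum\pi_{ij}|X_i-X_j-sv(X_i)|^2\ge r_N^2/a-o_P(h^2).
\]
Expanding the square, and using the budget and $2st_{ij}\le s^2+t_{ij}^2$, we obtain
\[
2s\sum\pi_{ij}\big(v(X_i)\cdot(X_i-X_j)+t_{ij}\big)\le\frac{\eps^2-r_N^2}a+s^2S^2+o_P(h^2)=2s^2S^2+o_P(h^2).
\]
By Taylor's formula and \eqref{eq:value},
\begin{equation}\label{eq:upper}
\hJ\le R^*+asS^2+o_P(h)=R^*+\sqrt{a(\omega^2-1)}\,r_NS+o_P(h).
\end{equation}

\emph{Lower bound.} Take $b\in(1,\omega)$. Steps 1--3 in the proof of Theorem~\ref{thm:phase}(i) hold for this $b$, and we again argue along a deterministic sequence. Let the random indices $(I,J)$ realize an optimal coupling $(X_I',X_J)$ of $\mu_+'$ and $\mu_-$. Couple $X\sim\mu$ with $X_I'$ optimally for $W_4$. Let $E=\{X_I'\ne X_I-sv(X_I)\}$ and $E'=E\cup\{X\in B\}$. Both events have probability $o(1)$. We bound
\[
\Delta_{b\lambda}-\int_Bw\dd\mu=\E\big[\fu(X_J)-\fd(X_I)-w(X)\one_{\{X\in B\}}\big]
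\]
separately on $E'$ and on its complement.

Taylor's formula gives $\E[v(X_I')\cdot(X_I'-X_J)]=\int f^*\dd(\mu_+'-\mu_-)+O(h^2)=o(h)$. Hence
\[
a\,\E\big[(|X_I-X_J|^2+s^2)\one_{E^c}\big]\le r_N^2+as^2S^2+o(h^2)\le\eps^2/b
\]
for large $N$. By \eqref{eq:pair} with $t=s$, the complement of $E'$ contributes at least $s-\lambda\eps^2/a-o(h)$.

On $E'$, first replace $X_I$ by $X_I'$. As in Step 4, the result is at least $-o(h)$, by $w\ge0$, \eqref{eq:ui} and \eqref{eq:holder}. The error of this replacement is $\E[(\fd(X_I')-\fd(X_I))\one_{E'}]$. Its part on $E'\setminus E$ is $o(h)$ by \eqref{eq:holder}.

For the part on $E$, apply Lemma~\ref{lem:disc}(iii) to $(X_i,\one_{E_i})$ and to $(X_i',\one_{E_i})$ over the indices with $\theta_i=0$. The shared index, if there is one, contributes zero. Uniformly in $u\in A\G$, the average of $(u(X_i')-u(X_i))\one_{E_i}$ is within $o(h)$ of its expectation. Since $X_i$ and $X_i'$ have the same law, this expectation equals
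\[
\E\big[(u(X_i)-u(X_i-sv(X_i)))\one_{E_i^c}\big]=s\int\nabla u\cdot v\dd\mu+o(h).
\]
For the last equality, integrate $\nabla u$ along the segment and change variables. The resulting vector density is bounded and converges to $v\rho$ in $L^1(\Omega)$, hence in $L^2(\Omega)$.

Now $\fd$ is bounded in $W^{1,2}$ and tends to $f^*$ in measure, so $\nabla\fd\to v$ weakly in $L^2$. The part on $E$ is therefore $s(S^2-1)+o(h)$. Adding the contributions and using \eqref{eq:key}, we get
\[
\hJ\ge R(f)+asS^2-\eta h-o(h)=R(f)+\sqrt{a(\omega^2/b^2-1)}\,r_NS-\eta h-o(h).
\]
Since $b>1$ and $\eta>0$ are arbitrary,
\[
\hJ\ge R(f)+\sqrt{a(\omega^2-1)}\,r_NS-o_P(h)
\]
uniformly over optimal rules. Together with \eqref{eq:upper} and $R(f)\ge R^*$, this proves both claims.
\end{proof}

\end{document}
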